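\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\PP{\mathbb{P}}
\def\C{\mathbb{C}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{The maximal number of star points on a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\PP^n$ be a smooth complex hypersurface of degree $d\geq 3$. A point of $X$ is a star point, or a generalized Eckardt point, if the tangent hyperplane there cuts out a cone with vertex at that point. Intersecting $X$ successively with minors of its Hessian matrix, we prove that $X$ has at most $\binom{n+1}{2}d$ star points and that for $n\geq 3$ the Fermat hypersurface is the only one with this many. We also obtain a sharp inequality for the multiplicities of all tangent hyperplane sections along an arbitrary subvariety of $X$.
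\end{abstract}

\maketitle

\section{Main results and strategy}

Let $X=\{f=0\}\subseteq\PP^n$, $n\geq 2$, be a smooth complex hypersurface of degree $d\geq 3$. For $p\in X$ denote by $\mu(p)$ the multiplicity at $p$ of the section of $X$ by its tangent hyperplane at $p$, so that $2\leq\mu(p)\leq d$. We call $p$ \emph{flat} if $\mu(p)\geq 3$. We call it a \emph{star point} if $\mu(p)=d$, that is, if the section is a cone with vertex $p$. On a plane curve the star points are the total inflection points. On a surface they are the points lying on $d$ of its lines. Under the name of generalized Eckardt points they appear in the study of log canonical thresholds of hyperplane sections \cite{CP}.

We ask how many star points $X$ can have. For plane curves the count of flexes gives the bound $3d$. For cubic surfaces the question goes back to Eckardt \cite{Eck}, and the maximum is $18$ (see \cite[\S 9.1]{Dol}). For cubic threefolds it is $30$ (see \cite{CCS} and \cite{Rou}). Cubics are special, because each of their star points is the center of an involution of $X$, so that finite reflection groups can be used. In higher degree a star point need not give any automorphism. For arbitrary $n$ and $d$, star points were studied by Cools and Coppens \cite{CC}, who showed that there are finitely many and counted those of the \emph{Fermat hypersurface}
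$$x_0^d+x_1^d+\ldots+x_n^d=0.$$
To our knowledge, the maximum has not been determined in general. We find it in every dimension and degree.

\begin{theorem}\label{thm:1}
A smooth complex hypersurface $X\subseteq\PP^n$, $n\geq 2$, of degree $d\geq 3$ has at most $\binom{n+1}{2}d$ star points. For $n\geq 3$ it has exactly this many if and only if it is projectively equivalent to the Fermat hypersurface.
\end{theorem}

Thus the maximum is $6d$ for surfaces and $10d$ for threefolds. The second statement is false for $n=2$: every smooth cubic has nine flexes, and there is a quartic other than the Fermat one with twelve hyperflexes \cite{KK}. We do not classify the plane curves attaining the bound.

The bound is a special case of an inequality which takes all flat points into account and applies to all subvarieties.

\begin{theorem}\label{thm:2}
Let $X$ be as above and let $Z\subseteq X$ be an irreducible subvariety of dimension $k\geq 1$. Then
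$$\sum_{p\in Z}\Big(\frac{\mu(p)-2}{d-2}\Big)^k\mult_pZ\leq\binom{k+2}{2}\deg Z.$$
In particular,
\begin{equation}\label{eq:main}
\sum_{p\in X}(\mu(p)-2)^{n-1}\leq\binom{n+1}{2}\,d\,(d-2)^{n-1}.
\end{equation}
\end{theorem}

The sums have finitely many nonzero terms (Lemma \ref{lem:rank}), and the inequality is sharp for all $n$, $d$ and $k$ (Example \ref{ex:Fermat}). The lines of a surface which pass through a point $p$ are components of the tangent section at $p$, so there are at most $\mu(p)$ of them. This gives the following incidence bound, which is an equality for the Fermat surface.

\begin{corollary}
Let $t_j$ be the number of points of a smooth complex surface of degree $d\geq 3$ in $\PP^3$ which lie on exactly $j$ of its lines. Then
$$\sum_{j\geq 3}(j-2)^2\,t_j\leq 6d(d-2)^2.$$
\end{corollary}

The idea of the proof is easiest to see when $X$ is a surface. Blow up its $s$ star points, and let $H$ be the hyperplane class and $E$ the reduced exceptional divisor. The determinant of the Hessian matrix of $f$ shows that $(d-2)(4H-2E)$ is effective. The $3\times 3$ minors of the same matrix show that $3H-E$ is nef. Hence
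$$0\leq(3H-E)\cdot(4H-2E)=12d-2s.$$
The argument needs no information on the singularities or multiplicities of the Hessian curve. This matters, since on the Fermat surface that curve has multiplicity $d-2$ everywhere.

In higher dimension we cut a $k$-dimensional subvariety with a minor of size $k+2$. The finiteness of the Gauss map provides such a minor which does not vanish on the subvariety. It has degree $(k+2)(d-2)$ and vanishes to order at least $k(d-2)$ at each star point. The product of the ratios $(k+2)/k$ is the constant in Theorem \ref{thm:1}. Following the ratio of multiplicity to degree through successive intersections is familiar from Pukhlikov's method of hypertangent divisors \cite{Puk}. There the divisors are built for one chosen point, whereas the minors serve all flat points simultaneously.

If the bound is attained, nothing is lost at any step. In Section \ref{sec:extremal} we deduce that the kernel of the Hessian matrix is then constant along each component of the Hessian divisor. In Section \ref{sec:proof1} we differentiate $f$ in the direction of this kernel. Either we get a more efficient cut, which is impossible, or a $d$-th power splits off from $f$.

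\section{Preliminaries}

We work over $\C$. Varieties are irreducible and reduced. Throughout, $X=\{f=0\}\subseteq\PP^n$ is smooth of degree $d\geq 3$ and $n\geq 2$.

\subsection{Multiplicities of cycles}

The degree and the multiplicity at a point are extended from varieties to cycles by linearity. Let $Z\subseteq\PP^n$ be a variety of dimension $k\geq 1$ and let $g$ be a form which does not vanish identically on $Z$. We write $Z\cdot g$ for the effective $(k-1)$-cycle cut out on $Z$ by $g$. Its support is $Z\cap\{g=0\}$ and its degree is $\deg g\cdot\deg Z$. We say that $g$ \emph{has order at least $a$ on $Z$ at $p\in Z$} if, after dehomogenizing, its restriction to $Z$ lies in $\m_{Z,p}^a$. This can be tested equally well in the algebraic or in the analytic local ring.

\begin{lemma}\label{lem:mult}
If $g$ has order at least $a$ on $Z$ at $p$ then $\mult_p(Z\cdot g)\geq a\mult_pZ$.
\end{lemma}

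\begin{proof}
Near $p$ the cycle depends only on $g|_Z$, so we may replace $g$ by a function vanishing to order at least $a$ at $p$ in the ambient space. Take $k-1$ general hyperplanes through $p$. The local intersection number at $p$ of $Z$, $\{g=0\}$ and these hyperplanes equals $\mult_p(Z\cdot g)$. A proper local intersection number is at least the product of the multiplicities of the factors \cite[Corollary 12.4]{Ful}.
\end{proof}

\subsection{The Hessian matrix and the Gauss map}

Let
$$M=\Big(\frac{\partial^2f}{\partial x_i\partial x_j}\Big)_{0\leq i,j\leq n}\quad\text{and}\quad\Hess f=\det M.$$
We view $M(x)$ also as a symmetric bilinear form on $\C^{n+1}$. For $v\in\C^{n+1}$ let $\partial_v$ be the derivative in the direction $v$. Euler's formula gives
\begin{equation}\label{eq:Euler}
M(x)(x,v)=(d-1)\,\partial_vf(x).
\end{equation}

Linear coordinates are \emph{adapted to $p\in X$} if $p=[1:0:\ldots:0]$ and the tangent hyperplane at $p$ is $\{x_n=0\}$. In the chart $x_0=1$ we can then write, near $p$,
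\begin{equation}\label{eq:graph}
f=u\cdot\big(x_n-\varphi(x_1,\ldots,x_{n-1})\big),
\end{equation}
where $u$ and $\varphi$ are holomorphic and $u(p)\neq 0$. Setting $x_n=0$ shows that $\varphi$ vanishes at the origin to order exactly $\mu(p)$. Subscripts of $f$ and $\varphi$ will denote partial derivatives.

The next lemma is the classical comparison of the Hessian matrix with the second fundamental form. We need it over the local ring, so we include the computation.

\begin{lemma}\label{lem:minors}
Let $p\in X$.
\begin{enumerate}[(i)]
\item Over the analytic local ring of $X$ at $p$, the matrix $M|_X$ is congruent to the direct sum of an invertible $2\times 2$ matrix and the matrix $-f_n\cdot(\varphi_{ij})_{1\leq i,j\leq n-1}$. In particular, $p$ is flat if and only if $\rank M(p)=2$.
\item For $1\leq j\leq n-1$, every minor of $M$ of size $j+2$ has order at least $j(\mu(p)-2)$ on $X$ at $p$.
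\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=(1,x_1,\ldots,x_{n-1},\varphi)$, $\xi_i=\partial\xi/\partial x_i$ and $\eta=(0,\ldots,0,1)$. The vectors $\xi,\eta,\xi_1,\ldots,\xi_{n-1}$ form a basis over the local ring. We evaluate $M$ at $\xi$. From \eqref{eq:Euler} and the identity $f(\xi)=0$ we get
$$M(\xi,\xi)=0,\qquad M(\xi,\xi_i)=0,\qquad M(\xi,\eta)=(d-1)f_n,$$
and $f_n$ is a unit. Differentiating $f(\xi)=0$ twice gives $M(\xi_i,\xi_j)=-f_n\varphi_{ij}$. Replace $\xi_i$ by
$$\xi_i-\frac{M(\xi_i,\eta)}{M(\xi,\eta)}\,\xi.$$
The new vectors are orthogonal to both $\xi$ and $\eta$, and their mutual products are unchanged. This proves (i).

The ideal generated by the minors of a given size does not change when the matrix is multiplied by invertible matrices. By (i), the minors of $M|_X$ of size $j+2$ therefore generate the same ideal as the minors of $(\varphi_{ij})$ of size $j$. Each entry of the latter matrix has order at least $\mu(p)-2$, which gives (ii).
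\end{proof}

For a subvariety $Z\subseteq X$ put
$$r(Z)=\max_{p\in Z}\rank M(p)-2.$$
The maximum is attained on a dense open subset of $Z$.

\begin{lemma}\label{lem:rank}
We have $r(Z)\geq\dim Z$. In particular, $X$ has finitely many flat points and $\Hess f$ does not vanish identically on $X$.
\end{lemma}

\begin{proof}
The Gauss map $\gamma=[f_0:\ldots:f_n]$ is a morphism on $X$ and $\gamma^*\mathcal O(1)=\mathcal O_X(d-1)$ is ample, so $\gamma$ is finite. By generic smoothness its differential is injective on the tangent space of $Z$ at a general point of $Z$. In the notation of \eqref{eq:graph}, $\gamma$ is given by the functions $\varphi_1,\ldots,\varphi_{n-1}$ and $\sum x_i\varphi_i-\varphi$. The differential of the last one is $\sum x_i\,d\varphi_i$. Thus $\rank d\gamma=\rank(\varphi_{ij})=\rank M-2$ by Lemma \ref{lem:minors}(i), and the inequality follows. The remaining assertions are obtained by applying it to the components of the closed set of flat points and to $X$.
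\end{proof}

We call $X\cdot\Hess f$ the \emph{Hessian divisor} of $X$. Its degree is $(n+1)(d-2)d$.

\section{Proof of Theorem \ref{thm:2}}

Let $F$ be the set of flat points of $X$. For $p\in F$ put
$$w(p)=\frac{\mu(p)-2}{d-2}.$$
Then $0<w(p)\leq 1$, with $w(p)=1$ exactly at the star points. For an effective $k$-cycle $Z$ on $X$, $k\geq 0$, define
$$\nu(Z)=\sum_{p\in F}w(p)^k\mult_pZ.$$
Put $c_k=\binom{k+2}{2}$. We have $c_0=1$ and $c_k=\frac{k+2}{k}c_{k-1}$.

\begin{lemma}\label{lem:cut}
Let $Z\subseteq X$ be a subvariety of dimension $k\geq 1$, let $g$ be a form not vanishing identically on $Z$, and let $a>0$. If the order of $g$ on $Z$ at every $p\in F\cap Z$ is at least $a\,w(p)$, then $a\,\nu(Z)\leq\nu(Z\cdot g)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mult} we have $w(p)^{k-1}\mult_p(Z\cdot g)\geq a\,w(p)^k\mult_pZ$ for all $p\in F$. Add these inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
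We prove by induction on $k$ that every effective $k$-cycle $Z$ on $X$ satisfies
\begin{equation}\label{eq:nu}
\nu(Z)\leq c_k\deg Z.
\end{equation}
For $k=0$ this is clear. Let $k\geq 1$. By linearity we may assume that $Z$ is a variety.

Let $1\leq j\leq r(Z)$. By the definition of $r(Z)$, some linear combination $g$ of minors of $M$ of size $j+2$ does not vanish identically on $Z$. Any such $g$ has degree $(j+2)(d-2)$. By Lemma \ref{lem:minors}(ii) it satisfies the assumption of Lemma \ref{lem:cut} with $a=j(d-2)$. Applying the inductive hypothesis to $Z\cdot g$ we obtain
\begin{equation}\label{eq:chain}
j(d-2)\,\nu(Z)\leq\nu(Z\cdot g)\leq c_{k-1}\deg(Z\cdot g)=c_{k-1}(j+2)(d-2)\deg Z.
\end{equation}
By Lemma \ref{lem:rank} we can take $j=k$, and this gives \eqref{eq:nu}. The inequality \eqref{eq:main} is the case $Z=X$.
\end{proof}

\begin{example}\label{ex:Fermat}
Let $X$ be the Fermat hypersurface. For $i<j$ and $\zeta^d=-1$, consider the point with $x_i=\zeta$, $x_j=1$ and all other coordinates zero. Its tangent hyperplane is $\{x_i=\zeta x_j\}$, on which $f$ restricts to $\sum_{l\neq i,j}x_l^d$. So it is a star point, and we get $\binom{n+1}{2}d$ star points in this way.

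For $1\leq k\leq n-1$, the section of $X$ by the linear space $\{x_l=0\text{ for }l>k+1\}$ is a smooth $k$-dimensional variety of degree $d$. It contains $c_kd$ of these points, so it gives equality in Theorem \ref{thm:2}.
\end{example}

\begin{example}\label{ex:binary}
Let $n=3$, $d\geq 4$ and $f=P(x_0,x_1)+Q(x_2,x_3)$, where $P$ and $Q$ are general binary forms of degree $d$. The roots of $P$ on the line $x_2=x_3=0$ and the roots of $Q$ on the line $x_0=x_1=0$ are $2d$ star points.

Each of the Hessians of $P$ and $Q$ has $2(d-2)$ distinct roots on the corresponding line, none of them on $X$. A line joining a root of the first Hessian to a root of the second meets $X$ in $d$ points, and $M$ has rank $2$ at each of them. This gives $4d(d-2)^2$ further flat points, so \eqref{eq:main} is again an equality. Hence the largest possible number of flat points on a smooth surface of degree $d$ lies between $4d(d-2)^2+2d$ and $6d(d-2)^2$.
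\end{example}

\section{Extremal subvarieties}\label{sec:extremal}

\begin{definition}
A subvariety $Z\subseteq X$ of dimension $k\geq 0$ is \emph{extremal} if $\nu(Z)=c_k\deg Z$.
\end{definition}

A point is extremal if and only if it is flat.

\begin{lemma}\label{lem:extremal}
Let $Z\subseteq X$ be an extremal subvariety of dimension $k$.
\begin{enumerate}[(i)]
\item $r(Z)=k$.
\item Let $k\geq 1$ and let $g$ be a linear combination of minors of $M$ of size $k+2$ which does not vanish identically on $Z$. Then every irreducible component of $Z\cap\{g=0\}$ is extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $k=0$ use Lemma \ref{lem:minors}(i). Suppose that $k\geq 1$ and $r(Z)>k$. Then \eqref{eq:chain} holds with $j=k+1$, so
$$\nu(Z)\leq\frac{k+3}{k+1}\,c_{k-1}\deg Z<\frac{k+2}{k}\,c_{k-1}\deg Z=c_k\deg Z;$$
a contradiction. The opposite inequality is Lemma \ref{lem:rank}.

(ii) For $j=k$ the two ends of \eqref{eq:chain} are equal, so $\nu(Z\cdot g)=c_{k-1}\deg(Z\cdot g)$. Each component occurs in $Z\cdot g$ with a positive coefficient and satisfies \eqref{eq:nu}. It therefore satisfies \eqref{eq:nu} with equality.
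\end{proof}

\begin{proposition}\label{prop:kernel}
Assume that $n\geq 3$ and that $X$ is extremal. Let $Z$ be an irreducible component of the Hessian divisor. Then $Z$ is extremal and there is a nonzero $v\in\C^{n+1}$ such that $M(p)v=0$ for all $p\in Z$. Moreover, $\partial_vf$ vanishes on $Z$ and $[v]\notin Z$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:extremal}(ii), applied to $X$ and $\Hess f$, shows that $Z$ is extremal. Since $\dim Z=n-2$, part (i) shows that $M$ has rank $n$ on a dense open subset $Z^\circ\subseteq Z$. For $p\in Z^\circ$ let $v(p)$ span the kernel of $M(p)$. As $M(p)$ is symmetric, its adjugate matrix is a nonzero multiple of $v(p)v(p)^T$.

Suppose that $v(p)$ and $v(q)$ are not proportional for some $p,q\in Z^\circ$. Choose a column vector $\lambda$ with $\lambda^Tv(p)=0$ and $\lambda^Tv(q)\neq 0$, and put
$$g=\lambda^T\adj(M)\,\lambda.$$
This is a linear combination of minors of size $n=\dim Z+2$, with $g(p)=0$ and $g(q)\neq 0$. Let $W$ be a component of $Z\cap\{g=0\}$ passing through $p$. By Lemma \ref{lem:extremal}, $W$ is extremal and $r(W)=\dim W=n-3$. But $r(W)\geq\rank M(p)-2=n-2$; a contradiction.

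Thus one vector $v$ spans the kernel at all points of $Z^\circ$, and $Mv$ vanishes on $Z$ by continuity. By \eqref{eq:Euler}, so does $\partial_vf$. Finally, $M(v)v$ is $(d-1)$ times the gradient of $f$ at $v$. This gradient is nonzero because $X$ is smooth, so $[v]\notin Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Example \ref{ex:binary} shows that an extremal hypersurface need not be the Fermat one. To single out the latter we use the fact that all of its flat points are star points.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Each star point contributes $1$ to $\nu(X)$, so the bound follows from Theorem \ref{thm:2}. The Fermat hypersurface attains it by Example \ref{ex:Fermat}.

Assume now that $n\geq 3$ and that $X$ has $\binom{n+1}{2}d$ star points. Then $X$ is extremal. Any other flat point would contribute positively to $\nu(X)$, so $w(p)=1$ for all $p\in F$. Let $Z$ be a component of the Hessian divisor, put $k=\dim Z=n-2$, and let $v$ be as in Proposition \ref{prop:kernel}.

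Suppose that $\partial_v^jf$ vanishes on $Z$ for all $j=0,\ldots,d$. By Taylor's formula, $X$ then contains every line joining $[v]$ to a point of $Z$. Since $[v]\notin Z$, these lines sweep out a variety of dimension $n-1$. So $X$ is a cone, which contradicts its smoothness. Hence there is a smallest $e\leq d$ such that $\partial_v^ef$ does not vanish identically on $Z$.

\begin{claim}\label{cl:order}
The form $\partial_v^ef$ has order at least $d-e$ on $Z$ at every star point $p\in Z$.
\end{claim}

We have $\partial_vf(p)=0$ and $[v]\neq p$. So there are coordinates adapted to $p$ in which $\partial_v=\partial/\partial x_1$. Differentiate \eqref{eq:graph} and restrict to $X$, where $x_n-\varphi=0$. For $j\geq 1$ this gives
$$\partial_v^jf=-\sum_{i=1}^j\binom{j}{i}(\partial_v^{j-i}u)(\partial_v^i\varphi)\quad\text{on $X$ near $p$}.$$
For $j<e$ the left-hand side vanishes on $Z$. Since $u$ is a unit, induction on $j$ shows that $\partial_v^j\varphi$ vanishes on the germ of $Z$ at $p$ for $1\leq j<e$. Therefore $\partial_v^ef=-u\,\partial_v^e\varphi$ on this germ. The function $\varphi$ has order $\mu(p)=d$, so $\partial_v^e\varphi$ has order at least $d-e$.

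\begin{claim}\label{cl:e=d}
$e=d$.
\end{claim}

Suppose $e<d$. The form $g=\partial_v^ef$ has degree $d-e$. Every flat point is a star point, so by Claim \ref{cl:order} we can apply Lemma \ref{lem:cut} with $a=d-e$. Together with \eqref{eq:nu} it gives
$$(d-e)\,\nu(Z)\leq\nu(Z\cdot g)\leq c_{k-1}(d-e)\deg Z.$$
But $Z$ is extremal, so $\nu(Z)=c_k\deg Z>c_{k-1}\deg Z$; a contradiction.

\begin{claim}\label{cl:split}
After rescaling $v$ there are linear coordinates $t,y_1,\ldots,y_n$ in which $\partial_v=\partial/\partial t$, $f=t^d+h(y)$ and $Z=\{t=h=0\}$. The variety $Z$ has degree $d$ and occurs in the Hessian divisor with multiplicity $d-2$.
\end{claim}

By Claim \ref{cl:e=d} the constant $\partial_v^df=d!\,f(v)$ is nonzero, so we may assume $f(v)=1$. Choose coordinates with $\partial_v=\partial/\partial t$. Adding a linear form in $y$ to $t$, we remove the term containing $t^{d-1}$ and obtain
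$$f=t^d+a_2(y)t^{d-2}+\ldots+a_d(y).$$
The forms $\partial_v^jf$ with $j<d$ vanish on $Z$. Taking $j=d-1$ we get $Z\subseteq\{t=0\}$. Hence $Z=\{t=h=0\}$ for an irreducible form $h(y)$. The remaining values of $j$ show that $h$ divides $a_2,\ldots,a_d$. Thus
$$f=t^d+h(y)\,b(t,y)$$
for some form $b$. If $\deg b>0$, then the three forms $t,h,b$ have a common zero in $\PP^n$, because $n\geq 3$. This zero would be a singular point of $X$. So $b$ is a nonzero constant and we may assume $b=1$. In particular, $\deg Z=d$ and $X\cdot t=Z$.

We now have
$$\Hess f=d(d-1)\,t^{d-2}\Hess h.$$
The hypersurface $\{h=0\}\subseteq\PP^{n-1}$ is smooth, since $X$ is. By Lemma \ref{lem:rank} applied to this hypersurface, $\Hess h$ does not vanish identically on $Z$. So the multiplicity of $Z$ is $d-2$, which proves the claim.

\medskip

The Hessian divisor has degree $(n+1)(d-2)d$, so by Claim \ref{cl:split} it has exactly $n+1$ components. They are cut out on $X$ by pairwise non-proportional linear forms $t_0,\ldots,t_n$, and there are vectors $v_0,\ldots,v_n$ with
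$$t_i(v_i)=1\quad\text{and}\quad\partial_{v_i}f=d\,t_i^{d-1}.$$
For $i\neq j$ the identity $\partial_{v_j}\partial_{v_i}f=\partial_{v_i}\partial_{v_j}f$ becomes
$$t_i(v_j)\,t_i^{d-2}=t_j(v_i)\,t_j^{d-2}.$$
As $d\geq 3$, the forms $t_i^{d-2}$ and $t_j^{d-2}$ are linearly independent, so $t_i(v_j)=0$. Therefore $t_0,\ldots,t_n$ is a coordinate system and $v_0,\ldots,v_n$ is the dual basis. In these coordinates $\partial f/\partial t_i=d\,t_i^{d-1}$ for all $i$, and hence $f=t_0^d+\ldots+t_n^d$.
\end{proof}

\end{document}
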